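\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\SL}{\mathrm{SL}}

\title{Reductive Differential Galois Groups of\\ Regular Singular Stratified Bundles on Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the regular singular inverse problem in characteristic $p$ for groups with reductive identity component, relative to the tame fundamental group. The curve and its singular points are prescribed. Over an algebraically closed field other than $\Fb$, such a group occurs on an affine hyperbolic curve if and only if its group of components occurs. The only exceptional curves are the once punctured elliptic curves in characteristic two, where $\SL_2$ does not occur. On a projective curve there is one further condition, which concerns the central torus. Over $\Fb$, every connected reductive group occurs as soon as three singular points are allowed.
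\end{abstract}

\section{Introduction and summary}

Throughout, $C$ is an algebraically closed field of characteristic $p>0$, $X$ is a smooth, projective, irreducible curve of genus $g$ over $C$, and $S\subset X$ is a finite set, possibly empty. Put $e(X)=2g-2+\#S$. Linear algebraic groups and their subgroups are taken to be reduced.

A \emph{stratification} on $X\setminus S$ is a vector bundle with an action of all differential operators. Equivalently, it is a sequence of bundles $E_n$ with isomorphisms $\Fr^*E_{n+1}\cong E_n$, where $\Fr$ is the Frobenius map \cite{Gi}. It is \emph{regular singular} if at every point of $S$, with local parameter $t$, some lattice is stable under all $t^k\partial_t^{(k)}$. Let $\Pi$ be the Tannaka group of the regular singular stratifications. It is reduced \cite{Sa}, and its group of components is the tame fundamental group $\pi$ of $X\setminus S$ \cite{Ki}. As in \cite{vdP}, a linear algebraic group is called \emph{tame for $(X,S)$} if it is a quotient of $\Pi$.

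\begin{Question}\label{Q}
Which groups $G$ are tame for $(X,S)$? More precisely, which surjections $\varphi\colon\pi\to G/G^o$ lift to surjections $\Pi\to G$?
\end{Question}

In characteristic zero such questions are approached through the Riemann--Hilbert correspondence; see \cite{BW} for recent results. In characteristic $p$, the constructions for general connected groups in \cite{MP,Ro} allow irregular singularities. For Question~\ref{Q}, M.~van der Put \cite{vdP} obtains the following.
\begin{enumerate}\itemsep=0pt
\item[(a)] For $S\neq\varnothing$, a semi-direct product of a torus $T$ and a prime-to-$p$ quotient of $\pi$ is tame if $O(X\setminus S)^*/C^*$ has rank $\geq\dim T$ (Theorem~2.4).
\item[(b)] $\mathrm{GL}_2$ is tame for $(\mathbb P^1,\{0,1,\infty\})$ (Theorem~3.6).
\item[(c)] A group with $g$ topological generators is tame for a Mumford curve of genus $g$ over a complete field (Theorem~4.2).
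\item[(d)] Over a complete field and for special sets $S\subset\mathbb P^1$ of four points, every topologically finitely generated group is a quotient of a subgroup of finite index of a tame group (Corollary~5.5).
\end{enumerate}
Our main result answers Question~\ref{Q} when $G^o$ is reductive, with no condition on the moduli or the $p$-rank of $(X,S)$.

\begin{Theorem}\label{main}
Suppose $C\neq\Fb$, $e(X)>0$ and $(p,g,\#S)\neq(2,1,1)$. Let $G^o$ be reductive and let $\varphi\colon\pi\to G/G^o$ be surjective.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] If $S\neq\varnothing$ or $G^o$ is semisimple, then $\varphi$ lifts to a surjection $\Pi\to G$.
\item[$(2)$] In general, such a lift exists if and only if $\varphi$ lifts to a continuous homomorphism $\pi\to G/[G^o,G^o]$ with finite image.
\end{enumerate}
\end{Theorem}

For example, if moreover $S\neq\varnothing$ and $p\nmid\#(G/G^o)$, then $G$ is tame if and only if $G/G^o$ can be generated by $2g-1+\#S$ elements. Thus in (a) the rank condition and the splitting can be dropped, and the torus can be replaced by any connected reductive group. The next result includes the field $\Fb$.

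\begin{Theorem}\label{three}
Suppose $\#S\geq3$, and either $X=\mathbb P^1$ or $C=\Fb$. Then every connected reductive group is tame for $(X,S)$.
\end{Theorem}

No hypothesis of Theorem~\ref{main} can be omitted. For $e(X)\leq0$ the group $\Pi$ is commutative \cite{Gi,Sa}, and $\mathbb G_a$ is never tame \cite[Theorem~3.7]{vdP}. The other two hypotheses are needed already for $\SL_2$.

\begin{Proposition}\label{counter}
$\SL_2$ is not tame for $(X,S)$ in the following cases:
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $(p,g,\#S)=(2,1,1)$;
\item[$(2)$] $C=\overline{\mathbb F}_2$, $S=\varnothing$, and $X$ has genus $2$ and $2$-rank $0$.
\end{enumerate}
\end{Proposition}

\begin{Corollary}
For $C\neq\Fb$ the following are equivalent: every connected reductive group is tame for $(X,S)$; $\SL_2$ is tame for $(X,S)$; $e(X)>0$ and $(p,g,\#S)\neq(2,1,1)$.
\end{Corollary}

Section~\ref{s2} reduces Theorem~\ref{main} to semisimple groups. Section~\ref{s3} shows that the projective systems with large gaps of \cite{MP} can be made regular singular, by means of three Borel subgroups. In Section~\ref{s4}, representations of $\pi$ over $\mathbb F_q[[t]]$ take the place of the Schottky and Mumford groups of \cite{vdP}. These representations exist when certain Hasse--Witt invariants are non-zero, which is arranged in Section~\ref{s5}. The proof is completed in Section~\ref{s6}, and Section~\ref{s7} contains the counterexamples.

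We do not determine the finite quotients of $\pi$, nor the possible unipotent radicals. Over $\Fb$ we have no classification for non-connected groups, or for $g\geq1$ and $\#S\leq2$.

\section{Differential Galois groups and tame coverings}\label{s2}

\subsection{Notation and standard facts}

A \emph{covering} $Y\to X$ is a connected smooth projective curve, finite over $X$, \'etale over $X\setminus S$ and tame over $S$. We write $S_Y$ for the preimage of $S$, and $\pi_Y\subset\pi$, $\Pi_Y\subset\Pi$ for the corresponding subgroups. Regular singularity is preserved by tame pull back and push forward, so these are the fundamental groups of $(Y,S_Y)$. One has $e(Y)=[\pi:\pi_Y]\,e(X)$. From now on $e(X)>0$. We use three facts.
\begin{enumerate}\itemsep=2pt
\item[(P1)] $\operatorname{cd}_p\pi\leq1$, so homomorphisms from $\pi$ lift through extensions with pro-$p$ kernel. Indeed, a Sylow $p$-subgroup is the limit of the maximal pro-$p$ quotients of the groups $\pi_Y$ containing it. These are pro-$p$ fundamental groups of projective curves, and are free by Shafarevich's theorem.
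\item[(P2)] If $S\neq\varnothing$, homomorphisms from $\pi$ to finite groups lift through finite extensions with prime-to-$p$ kernel. Indeed, the \'etale fundamental group is projective \cite{Se}, and any lift is tame. If $S=\varnothing$, Poincar\'e duality identifies $H^2(\pi,M)$ with the coinvariants $M_\pi$, functorially in the discrete prime-to-$p$ torsion module $M$.
\item[(P3)] Let $Y\to X$ be Galois with group $\Gamma$, let $\ell\nmid p\,\#\Gamma$ be a prime, and let $k=\mathbb F_\ell$ or $\mathbb Q_\ell$. By the Lefschetz formula, $\Hom(\pi_Y,k)$ is the sum of $k[\Gamma]^{e(X)}$ and a trivial module. So it contains every irreducible $k[\Gamma]$-module.
\end{enumerate}

\subsection{The central torus}

\begin{Proposition}\label{torus}
Theorem~\ref{main} follows from its special case where $G^o$ is semisimple.
\end{Proposition}

\begin{proof}
Put $F=G/G^o$ and $\overline G=G/[G^o,G^o]$. Let $Y$ be the covering defined by $\varphi$ and $J=\Jac(Y)$. If $F$ acts on a torus $D$, corestriction turns a homomorphism $v\colon\Pi_Y\to D$ into a cocycle $\operatorname{cor}(v)\colon\Pi\to D$, whose restriction to $\Pi_Y$ is $\prod_{\gamma\in F}{}^\gamma v$.

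The torus $\overline G^o$ is divisible, so a finite subgroup of $\overline G$ maps onto $F$. By (P2), the condition in part (2) holds whenever $S\neq\varnothing$. To see that it is necessary for $S=\varnothing$, let $\rho\colon\Pi\to\overline G$ lift $\varphi$. The group $\Hom(\Pi_Y,\mathbb G_m)=\varprojlim(J(C),[p])$ is divisible, so $\rho|_{\Pi_Y}=v^{\#F}$ for some $v$. Then $\operatorname{cor}(v)^{-1}\rho$ lifts $\varphi$. Its restriction to $\Pi_Y$ is killed by $\#F$, so its image is finite.

For the converse we first show that every irreducible $\mathbb Q[F]$-module occurs infinitely often in $\Hom(\Pi_Y,\mathbb G_m)\otimes\mathbb Q$. This space has $J(C)\otimes\mathbb Q$ as a subquotient. It also maps onto $\operatorname{Div}^0(S_Y)\otimes\mathbb Q_p/\mathbb Q$. Indeed, for divisors $D_n\in\operatorname{Div}^0(S_Y)$, line bundles of degree zero with $L_n\cong L_{n+1}^p(D_n)$ define a stratification with local exponents $\sum p^nD_n$, up to sign. By (P3), any irreducible module occurs in $\operatorname{Div}^0(S_Y)\otimes\mathbb Q$ or has a non-zero isotypic abelian subvariety in $J$. A non-zero abelian variety over $C\neq\Fb$ has infinite rank \cite[Theorem~10.1]{FJ}. The assertion follows.

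Let $Z=\mathbb G_m^d$ be the connected centre of $G^o$. We can now choose $v\colon\Pi_Y\to Z$ such that the $F$-conjugates of its $d$ components are multiplicatively independent. Then $\operatorname{cor}(v)$ maps $\Pi^o$ onto $Z$. Let $\varphi_1\colon\pi\to\overline G$ be a lift with finite image, and let $G_1\subset G$ be the preimage of $\varphi_1(\pi)$. By the semisimple case, $\varphi_1$ lifts to a surjection $\rho_1\colon\Pi\to G_1$. The image of $\operatorname{cor}(v)\rho_1$ maps onto $G/Z$, hence contains $[G^o,G^o]$. Its identity component maps onto $\overline G^o$. So the image is $G$.
\end{proof}

\section{Regular singular projective systems}\label{s3}

Let $Y\to X$ be a Galois covering whose group $F$ acts on a connected reductive group $H$. Fix three points $s_1,s_2,s_3\in S$ and three pairwise opposite, $F$-stable Borel subgroups $B_1,B_2,B_3$. Put $T_{ij}=B_i\cap B_j$. For $\{i,j,k\}=\{1,2,3\}$, an $F$-equivariant rational map $\phi\colon Y\dashrightarrow T_{ij}$ is called \emph{admissible} if:
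\begin{enumerate}\itemsep=0pt
\item[(a)] $\phi$ is regular outside the fibres of $s_i$ and $s_j$, and equals $1$ on the fibre of $s_k$;
\item[(b)] the cocharacter $\operatorname{ord}_y\phi$ is dominant for $B_i$ if $y$ lies above $s_i$, and dominant for $B_j$ if $y$ lies above $s_j$.
\end{enumerate}
Let $T(\phi)$ denote the torus generated by the values of $\phi$.

\begin{Proposition}\label{loops}
Suppose that $H$ is generated by the tori $T(\phi)$ of finitely many admissible maps. Then $\pi\to F$ lifts to a surjection $\Pi\to H\rtimes F$. For each simple adjoint quotient of $H$, some local differential Galois group on $Y$ has infinite image in this quotient.
\end{Proposition}

\begin{proof}
Take a sequence $\phi_1,\phi_2,\dots$ of the given maps in which each occurs infinitely often. Take powers $Q_n$ of $p$ such that the ratios $Q_{n+1}/Q_n$ are sufficiently large and tend to infinity. With $R=O(Y\setminus S_Y)$, put
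\[
\psi_n=\phi_n^{Q_n}\in H(R^{Q_n}),\qquad \Phi_n=\psi_1\cdots\psi_{n-1}.
\]
For a representation $W$ of $H$, the projective system $\Phi_n(R^{Q_n}\otimes W)$ defines a stratification on $R\otimes W$. The operators $\partial^{(k)}$ with $0<k<Q_n$ kill its $n$th term. This is an $F$-equivariant tensor functor, so representations of $H\rtimes F$ give stratifications on $X\setminus S$.

\emph{The singularities.} These lie above the $s_i$. Let $t$ be a local parameter at a point above $s_i$, and fix a maximal torus $T$ of $B_i$. Put
\[
I_n=\{h\in H(C[[t^{Q_n}]])\mid h(0)\in B_i\}.
\]
By (a) and (b), $\psi_n\in I_n\,t^{Q_n\lambda_n}B_i(C)$, where $\lambda_n$ belongs to a finite set of dominant cocharacters of $T$. Put $\Lambda_n=\sum_{m<n}Q_m\lambda_m$. By the choice of the $Q_n$, one has $0\leq\langle\alpha,\Lambda_n\rangle\leq Q_n$ for all positive roots $\alpha$. The Iwahori factorization of $I_n$ now gives $t^{\Lambda_n}I_nt^{-\Lambda_n}\subset H(C[[t]])$. By induction,
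\[
\Phi_n=h_n\,t^{\Lambda_n}b_n\qquad\text{with }h_n\in H(C[[t]]),\ b_n\in B_i(C).
\]
Let $w$ run through a basis of weight vectors of $W$, and write $\mu$ for the weight of $w$. The vectors $h_nw$ form a basis of $C[[t]]\otimes W$, and
\[
t^k\partial^{(k)}(h_nw)=\binom{-\langle\mu,\Lambda_n\rangle}{k}h_nw\qquad\text{for }k<Q_n.
\]
So this lattice is stable under all $t^k\partial^{(k)}$, and the local exponents are $-\sum_nQ_n\langle\mu,\lambda_n\rangle$. For each simple quotient of $H$ there are a point and a root $\mu$ such that infinitely many terms of this sum are positive. Because of the gaps, the exponent is then irrational. This gives the last assertion.

\emph{The group.} By Chevalley's theorem, the image of $\Pi_Y$ in $H$ is the stabilizer of a line in some $W$. The corresponding subobject of rank one is given by maps $l_n\colon Y\to\mathbb P(W)$, with coordinates in $C(Y)^{Q_n}$, such that $l_n=\psi_nl_{n+1}$. Thus $\deg l_{n+1}\leq\deg l_n+O(Q_n)$, whence $\deg l_{n+1}=O(Q_n)$. This degree is divisible by $Q_{n+1}$, so $l_n$ is constant for large $n$. Evaluating at a point where $\psi_n=1$, we find that these constant lines are all equal, say to $l$. Then $l$ is stable under every $T(\phi_n)$, hence under $H$. So $l_n=l$ for all $n$, and the stabilizer of our line is $H$.
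\end{proof}

\begin{Lemma}\label{tori}
Let $B_1,B_2$ be opposite and let $B_3=uB_2u^{-1}=vB_1v^{-1}$, with $u\in B_1$ and $v\in B_2$ regular unipotent. Then $T_{12},T_{13},T_{23}$ generate $H$.
\end{Lemma}

\begin{proof}
The tori $T_{12}$ and $T_{13}=uT_{12}u^{-1}$ are conjugate in the subgroup of $B_1$ that they generate. As $T_{12}$ is its own normalizer in $B_1$, this subgroup contains $u$. Its unipotent radical is a product of root groups, so it contains the simple root groups. In the same way $T_{12}$ and $T_{23}$ give their opposites.
\end{proof}

Each of the two conditions on $B_3$ defines a dense open subset of the flag variety.

\begin{proof}[Proof of Theorem~\ref{three}]
Take $Y=X$. Divisor classes of degree zero are torsion, so there is a function $f_{ij}$ with $f_{ij}(s_k)=1$ whose divisor is a positive multiple of $s_i-s_j$. For a $B_i$-dominant cocharacter $\lambda$ of $T_{ij}$, the map $\lambda\circ f_{ij}$ is admissible. Finitely many such $\lambda$ generate $T_{ij}$. Apply Lemma~\ref{tori} and Proposition~\ref{loops}.
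\end{proof}

\begin{Corollary}\label{twisted}
Let $X=\mathbb P^1$ and $\#S=3$. Let $H$ be semisimple and simply connected, and let $F$ preserve a pinning and each simple factor. Suppose that for no factor the action on its Dynkin diagram defines a cyclic cubic covering ramified at all three points. Then the conclusions of Proposition~\ref{loops} hold.
\end{Corollary}

\begin{proof}
Admissible maps can be chosen factor by factor, so let $H$ be simple. Take $B_1$ and $T_{12}$ from the pinning. The group $H^F$ is connected \cite[Theorem~8.2]{St}; for $S_3$ acting on $D_4$ it is the group $G_2$ fixed by triality. It contains a lift of the longest Weyl element, and regular unipotent elements of $H$ in $B_1$ and in $B_2$. So the orbit $H^F\cdot B_1$ is irreducible and meets both open sets of Lemma~\ref{tori}. This gives an $F$-stable $B_3$.

For a simple root $\alpha$, let $F_\alpha$ be its stabilizer and $Y_\alpha=Y/F_\alpha$. There is an index $i$ such that every $Y_\alpha$ has an unramified point $y_\alpha$ above $s_i$. Indeed, if $F$ acts through a cyclic group, the corresponding covering is unramified at some $s_i$. If it acts through $S_3$, take $s_i$ with inertia of order two.

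Fix $j\neq i$. With $S=\{0,1,\infty\}$, the covering $Y_\alpha$ is defined over $\Fb$. Hence there is a function $f$ on $Y_\alpha$ whose only zero is $y_\alpha$, whose poles lie above $s_j$, and which equals $1$ above $s_k$. The conjugates $\gamma f$, $\gamma\in F/F_\alpha$, have disjoint sets of zeros on $Y$. Let the cocharacter $\varpi$ be a positive multiple of the fundamental coweight of $(B_i,T_{ij})$ belonging to $\alpha$. Then $\prod_{\gamma\in F/F_\alpha}(\gamma\varpi)\circ(\gamma f)$ is admissible, and its torus contains the images of all $\gamma\varpi$. As $\alpha$ varies, these tori generate $T_{ij}$.

For each of the three pairs of points we also use $\lambda\circ f_{ij}$, where $\lambda$ is the sum of the positive coroots. The group generated has maximal rank and contains a regular cocharacter of each of $T_{12},T_{13},T_{23}$. So it contains these tori and equals $H$.
\end{proof}

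\section{Representations over $\mathbb F_q[[t]]$ and stratified bundles}\label{s4}

In this section $C\neq\Fb$, and $H$ is a split, simply connected, semisimple group.

\begin{Theorem}\label{RH}
Let $Y\to X$ be a Galois covering whose group $A$ acts on $H$ over $\mathbb F_q$. Suppose that $\pi\to A$ lifts to a continuous homomorphism $\rho\colon\pi\to H(\mathbb F_q[[t]])\rtimes A$ such that $\rho(\pi_Y)$ is trivial modulo $t$ and Zariski dense in $H$. Then $\pi\to A$ lifts to a surjection $\Pi\to H\rtimes A$ whose stratifications have no singularities on $Y$.
\end{Theorem}

We need two lemmas. Write $V^{(p^m)}$ for the Frobenius twists of a representation $V$.

\begin{Lemma}\label{group}
There is a finite set $\mathcal V$ of non-trivial irreducible representations of $H$ such that a closed subgroup $H'$ equals $H$ provided that:
\begin{enumerate}\itemsep=0pt
\item[$(a)$] every $V\in\mathcal V$ is irreducible for $H'$;
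\item[$(b)$] if $V,W\in\mathcal V$, $m\geq0$ and $V\not\cong W^{(p^m)}$ for $H$, then also $V\not\cong W^{(p^m)}$ for $H'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Each simple factor $H_i$ has finitely many irreducible modules such that any proper closed subgroup of positive dimension is reducible on one of them \cite[second proof of Lemma~2.5]{BGG}. Put these in $\mathcal V$. By (a), the image of $H'$ in $H_i$ is finite or all of $H_i$. An irreducible representation of a finite group is isomorphic to a non-trivial twist of itself, so (b) excludes the first case.

Suppose $H'\neq H$. By Goursat's lemma its image in some $H_i^{\rm ad}\times H_j^{\rm ad}$ is the graph of a bijection. So $\Fr^a(h_j)=\psi(h_i)$ on $H'$, for some $a$ and some isogeny $\psi$. By the classification of isogenies, $\psi$ is conjugate to $\Fr^b\circ\tau$, with $\tau$ in a finite set depending only on $H$. Include in $\mathcal V$ one non-trivial irreducible $V$ for each $H_j^{\rm ad}$, and all $V\circ\tau$. Then $V^{(p^a)}\cong(V\circ\tau)^{(p^b)}$ for $H'$. After cancelling the common twist, this contradicts (b).
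\end{proof}

The use of Hrushovski's theorem in the study of stratifications is due to Esnault and Mehta \cite{EM}.

\begin{Lemma}\label{dyn}
Let $Z$ be a smooth irreducible affine variety over $C$, let $Z_1\subset Z$ be dense and open, and let $f\colon Z_1\to Z$ be dominant with $df=0$. There are a non-trivial absolute value on $C$, a non-empty open $D\subset Z_1(C)$ for its topology, and a finite set $\Xi\subset Z(\widehat C)$, such that $f(D)=D$ and $f^m(z)$ approaches $\Xi$ as $m\to\infty$, locally uniformly in $z\in D$.
\end{Lemma}

\begin{proof}
Shrink $Z_1$ so that $f$ is flat and quasi-finite. Spread out the data, with these properties and with geometrically irreducible fibres, over a finitely generated subring $R\subset C$ that is not a field. Take a discrete valuation ring dominating the localization of $R$ at a maximal ideal, and extend its absolute value to $C$. Let $O\subset C$ be the valuation ring.

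The special fibre is defined over a finite field $\mathbb F_Q$. By Hrushovski's theorem (\cite{Hr}, \cite[Theorem~0.1]{Va}), an irreducible correspondence with dominant projections meets the graph of every sufficiently high power of Frobenius. So the special fibre of $Z_1$ has an $\Fb$-point $\bar z$ with $f(\bar z)=\Fr_Q^n(\bar z)$. Its orbit under $f$ stays in $Z_1$ and is periodic, say of period $N$.

Let $D$ consist of the $O$-points that reduce to this orbit. The ring $O$ is henselian with algebraically closed field of fractions. Hence a flat, quasi-finite, finitely presented $O$-scheme has a section through each point of its special fibre. Applying this to the fibres of $f$ gives $f(D)=D$.

Over $\widehat C$, each residue class is an open unit polydisk. On it $f^N$ is given by integral power series in the $p$th powers of the coordinates. Thus $|f^N(z)-f^N(z')|\leq|z-z'|^p$. So each polydisk has a unique fixed point, which attracts it locally uniformly.
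\end{proof}

\begin{proof}[Proof of Theorem~\ref{RH}]
Let $y\in Y$ be the base point. Consider the algebraic stack of $H$-torsors $P$ on $Y$, trivialized at $y$, with an action of $A$ compatible with its actions on $Y$ and $H$. Write $W(P)$ for the vector bundle attached to a representation $W$. Extension of the structure group along the $q$-Frobenius of $H$ is an endomorphism $f$ of this stack over $C$. It agrees with pull back by the absolute $q$-Frobenius, so $df=0$.

The group $\rho(\pi_Y)$ is pro-$p$. So $\rho$ modulo $t^n$ defines an \'etale covering $Y_n\to Y$, and by descent a point of the stack over $C[t]/(t^n)$. Grothendieck's existence theorem gives a point $\mathbf P$ over $C[[t]]$. As $\rho$ has coefficients in $\mathbb F_q$,
\begin{equation}\label{arc}
f(\mathbf P(t))=\mathbf P(t^q).
\end{equation}

Let $K$ be an algebraic closure of $C((t))$. We claim that \emph{the fibre at $y$ of a subbundle of degree $\geq0$ of $W(\mathbf P)_K$ is stable under $H$}. The subbundle is defined over a finite extension $C((u))$, and extends over $C[[u]]$ with flat quotient. Its special fibre is a subsheaf of degree $\geq0$ of a trivial bundle, hence a constant subbundle. Modulo $t^n$, its pull back to $Y_n$ is a map to a Grassmannian whose image is topologically a point. This map is constant, since $Y_n$ is projective. So the fibre at $y$ is stable under $\rho(\pi_Y)$ modulo every $t^n$, and the claim follows by density.

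Consequently $V(\mathbf P)_K$ is a stable bundle for irreducible $V$. Applying the claim to graphs, we see that $V(\mathbf P)_K\cong W(\mathbf P)_K$ implies $V\cong W$.

For a faithful $W$, the condition $H^0(Y,\mathcal End(W(P))(-y))=0$ defines an open substack without automorphisms, that is, an algebraic space. It contains $\mathbf P$. Let $Z$ be a dense, open, smooth, affine part of the closure of the image of $\mathbf P_K$. By \eqref{arc}, $f$ induces a dominant rational self-map of $Z$.

Put $\mathcal V'=\{V^{(p^i)}\mid V\in\mathcal V,\ 1\leq p^i<q\}$. After shrinking $Z$, each $V\in\mathcal V'$ defines a morphism $\mu_V$ from $Z$ to the moduli scheme of stable bundles of degree zero on $Y$. By the above, $\mu_V\neq\mu_W\circ f^m$ whenever $V\not\cong W^{(q^m)}$. In particular $\mu_V\neq\mu_V\circ f$, so $\mu_V$ is not constant.

Apply Lemma~\ref{dyn}. Non-empty open subsets of $D$ are Zariski dense. So there is $z'\in D$ with $\mu_V(z')\notin\mu_W(\Xi)$ for all $V,W\in\mathcal V'$. On a neighbourhood of $z'$ one then has $\mu_V(z)\neq\mu_W(f^mz)$ for all $m\geq m_0$, with a fixed $m_0$. The values $m<m_0$ impose finitely many dense Zariski open conditions. Hence there is $z_0\in D$ such that
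\begin{equation}\label{sep}
\mu_V(z_0)\neq\mu_W(f^mz_0)\qquad\text{whenever }V,W\in\mathcal V',\ m\geq0,\ V\not\cong W^{(q^m)}.
\end{equation}

Choose $z_n\in D$ with $f(z_{n+1})=z_n$. These points form an $A$-equivariant stratified $H$-torsor on $Y$, and so give a homomorphism $\Pi\to H\rtimes A$ lifting $\pi\to A$. Let $H'$ be the image of $\Pi_Y$. Stratified bundles on $Y$ have degree zero, so stability gives condition (a) of Lemma~\ref{group}. Condition (b) follows from \eqref{sep}. Thus $H'=H$.
\end{proof}

Now let $G$ be defined over $\Fb$, with $G^o$ semisimple. Let $T$ be a maximal torus and $N$ its normalizer in $G$. Consider a homomorphism $\bar\rho\colon\pi\to N(\Fb)$ with open kernel, lifting a surjection $\varphi\colon\pi\to G/G^o$. Then $\pi$ permutes the roots. The stabilizer $\pi_\beta$ of a root $\beta$ corresponds to a covering $Y_\beta$, and acts on the root group $U_\beta$ by a character $\chi_\beta\colon\pi_\beta\to\Fb^*$. Fix a Galois covering $Y$ with $\bar\rho(\pi_Y)\subset T$. A $\pi$-stable set of roots $\Psi=-\Psi$ is called \emph{good} if:
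\begin{enumerate}\itemsep=0pt
\item[(G1)] $H^1(\pi_\beta,\chi_\beta)\neq0$ for all $\beta\in\Psi$;
\item[(G2)] $\chi_\beta\neq\chi_{\beta'}^{p^j}$ on $\pi_Y$, for all distinct $\beta,\beta'\in\Psi$ and all $j\geq0$.
\end{enumerate}
Taking $\beta'=-\beta$ shows that $\chi_\beta$ is then non-trivial on $\pi_Y$.

\begin{Proposition}\label{good}
If the root groups of a good set generate $G^o$, then $\varphi$ lifts to a surjection $\Pi\to G$ with finite local differential Galois groups.
\end{Proposition}

\begin{proof}
We solve an embedding problem with pro-$p$ kernel, in the manner of \cite{PS,Bo}. The group $A=\bar\rho(\pi)$ acts on the simply connected cover $H$ of $G^o$. Let $k_\beta$ be the field generated by the values of $\chi_\beta$; it has at least three elements. For one $\beta$ in each orbit of $\Psi$, put $E_\beta=t\,k_\beta\subset U_\beta(\mathbb F_q[[t]])$, with $q$ large. Define the other $E_\beta$ by the action of $A$. The $E_\beta$ topologically generate an $A$-stable pro-$p$ group $Q$, trivial modulo $t$.

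The group $Q$ is Zariski dense in $H$. Indeed, $E_\beta$ and $E_{-\beta}$ generate an irreducible subgroup of $\SL_2$ which contains an element of non-constant trace. This subgroup does not normalize a maximal torus, because $\#E_\beta\geq3$. So it is dense in $\SL_2$.

The Frattini quotient of $Q$ is a quotient of the $\mathbb F_p[A]$-module $M=\bigoplus_{\beta\in\Psi}E_\beta$. By (G2) and Clifford theory, the summands $M_i=\operatorname{Ind}_{\pi_\beta}^\pi k_\beta$ belonging to the orbits are irreducible and pairwise non-isomorphic. The normal prime-to-$p$ subgroup $\bar\rho(\pi_Y)$ has no invariants in $M_i$, so $H^1(A,M_i)=0$. By (G1), $H^1(\pi,M_i)\neq0$. Hence some cocycle $\pi\to M_i$ is surjective on $\ker\bar\rho$. Together these give a surjection $\pi\to M\rtimes A$.

By (P1), the induced map to the Frattini quotient lifts to $\rho\colon\pi\to Q\rtimes A$, and necessarily $\rho(\ker\bar\rho)=Q$. Apply Theorem~\ref{RH} and compose with the surjection $H\rtimes A\to G$.
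\end{proof}

\section{Hasse--Witt invariants of characters}\label{s5}

Let $Y$ be a covering and $\chi\colon\pi_Y\to\mathbb F_q^*$ a character, defining a cyclic covering $h\colon Y'\to Y$. The invariants of $h_*O_{Y'}\otimes\chi$ form a line bundle $L_\chi$ of degree $\leq0$. The degree is negative if and only if $\chi$ is ramified. Taking $q$th powers gives a map $L_\chi\to\Fr_*L_\chi$, where in this section $\Fr$ is the absolute $q$-Frobenius. By Artin--Schreier theory on $Y'$, the dimension of $H^1(\pi_Y,\chi)$ is the rank of a high power of the induced operator on $H^1(Y,L_\chi)$. In particular, it does not change when $S$ is enlarged.

For the full Jacobian, stronger forms of the next lemma are due to Raynaud \cite{Ra} and, for certain ramified characters, to Tamagawa \cite{Ta}. We need arbitrary abelian subvarieties. The argument is related to the $M$-regularity of \cite{PP}.

\begin{Lemma}\label{HW}
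Suppose that $g(Y)\geq2$ or that $\chi$ is ramified. Let $P\subset\Jac(Y)$ be a non-zero abelian subvariety. There is a dense open $P^\circ\subset P$ such that $H^1(\pi_Y,\chi\eta)\neq0$ for every unramified character $\eta$ with $L_\eta^{p^j}\in P^\circ$ for all $j\geq0$.
\end{Lemma}

\begin{proof}
Put $L=L_\chi$. For $\mathcal N\in P$, the map $L\to\Fr^n_*L$ induces
\[
u_n(\mathcal N)\colon H^1(L\otimes\mathcal N)\to H^1(\Fr_*^nL\otimes\mathcal N)=H^1(L\otimes\mathcal N^{q^n}).
\]
We show that its generic rank $r_n$ is positive.

Let $a\colon Y\to P^\vee$ be the Abel map followed by the dual of the inclusion. It is finite. Apply the Fourier--Mukai equivalence \cite{Mu} to the non-zero map $a_*L\to a_*\Fr_*^nL$. For both sheaves, $H^0$ of the twist by $\mathcal N$ vanishes for all but finitely many $\mathcal N$. So their transforms are sheaves on $P$, placed in degree one, of projective dimension $\leq1$ and locally free outside a finite set. We get a non-zero map between them, with fibres $u_n(\mathcal N)$. If $\dim P\geq2$, the target is torsion free, and so $r_n>0$.

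Let $\dim P=1$. Then $a$ is separable, since $\Jac(Y)\to P^\vee$ is smooth. The bundle $\mathcal E=a_*L$ has degree $\deg L+1-g(Y)<0$. So its largest quotient $\mathcal E'$ with negative Harder--Narasimhan slopes is non-zero. The composite $\mathcal E\to\Fr^n_*\mathcal E\to\Fr_*^n\mathcal E'$ is non-zero, because $C(Y)^{q^n}$ spans $C(Y)$ over $C(P^\vee)$. No twist of $\Fr_*^n\mathcal E'$ by a point of $P$ has sections, so its transform is locally free. Again $r_n>0$.

The sequence $r_n$ is non-increasing. Choose $n$ with $r_n=r_{2n}=r$, and a dense open $P^\circ$ on which $u_n$ and $u_{2n}$ have rank $r$. For $\eta$ as in the statement, $u_{mn}(L_\eta)$ is a composite of $m$ maps of rank $r$, and any two consecutive ones have a composite of rank $r$. So it has rank $r>0$ for all $m$. As $L_{\chi\eta}=L\otimes L_\eta$, the lemma follows.
\end{proof}

For a prime $r>p$ put $n_r=(p^r-1)/(p-1)$. Modulo any prime $\ell\mid n_r$, the order of $p$ is $r$. So the $n_r$ are pairwise coprime, $\ell>r$, and $-1$ is not a power of $p$ modulo $\ell$.

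\begin{Proposition}\label{twist}
Let $\pi$ act on a torus $T$ through the group $\Gamma$ of a Galois covering $Y$. Let $\Psi=-\Psi$ be a finite $\Gamma$-stable set of non-zero characters of $T$, in which distinct proportional elements are opposite. For $\beta\in\Psi$, let $\chi_\beta$ be a character of its stabilizer $\pi_\beta=\pi_{Y_\beta}$. Suppose that $S=\varnothing$, or that for all $\beta\in\Psi$:
\begin{equation}\label{star}
\text{the orbit of $\beta$ is linearly independent,}\qquad g(Y_\beta)\geq1,\qquad e(Y_\beta)\geq2.
\end{equation}
Then there is a cocycle $c\colon\pi\to T(\Fb)$, of order prime to any prescribed integer, such that the $\chi_\beta\cdot(\beta\circ c)$ satisfy {\rm(G1)} and the $\beta\circ c$ satisfy {\rm(G2)}.
\end{Proposition}

\begin{proof}
The cocycle will be a product of cocycles killed by distinct large primes $\ell$. For such $\ell$,
\[
H^1(\pi,T[\ell])=\Hom_\Gamma\big(X^*(T)/\ell,\ \Hom(\pi_Y,\mu_\ell)\big).
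\]

(1) For each pair $\beta\neq\beta'$ take a new $\ell$ dividing some large $n_r$. Then all $\beta-p^j\beta'$ are non-zero modulo $\ell$. By (P3), the classes that kill one of them form a proper subspace of $H^1(\pi,T[\ell])$. There are fewer than $\ell$ such subspaces, so some class avoids them all. This secures (G2).

(2) If $g(Y_\beta)=1$, then $Y_\beta$ has at least two points above $S$, so $\pi_\beta$ has a ramified character of order $\ell$. It is of the form $\beta\circ c$, since the orbit of $\beta$ is linearly independent. Absorb the cocycles chosen so far into the $\chi_\beta$. Then each pair $(Y_\beta,\chi_\beta)$ satisfies the hypothesis of Lemma~\ref{HW}.

(3) Let $\mathcal P$ be the reduced identity component of $\Hom_\Gamma(X^*(T),\Jac(Y))$, an abelian variety of dimension $d$, say. Evaluation at $\beta$ is non-zero on $\mathcal P$. One sees this on Tate modules, from (P3) if $S=\varnothing$ and from \eqref{star} otherwise. Its values are $\pi_\beta$-invariant, so its composite $\nu_\beta\colon\mathcal P\to\Jac(Y_\beta)$ with the norm is non-zero too. Apply Lemma~\ref{HW} to the images $P_\beta$, and choose a divisor $\Delta\subset\mathcal P$ containing the complement of $\bigcap\nu_\beta^{-1}(P_\beta^\circ)$.

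As in \cite{Ra}, $\Delta$ contains only $O(\ell^{2d-2})$ points of $\mathcal P[\ell]$. To see this, take a curve $\mathcal C$ through $0$, cut out by $d-1$ hyperplanes, with no component in $[\ell]\Delta$. Then $[\ell]^{-1}\mathcal C$ contains $\mathcal P[\ell]$ and meets $\Delta$ properly, in $\ell^{2d-2}\deg\Delta$ points.

So for large $\ell$ some $x\in\mathcal P[\ell]$ satisfies $jx\notin\Delta$ for all $j\in\mathbb F_\ell^*$. It defines a cocycle $c_x$. The character $\eta=\beta\circ c_x$ of $\pi_\beta$ is unramified, and $L_\eta^{[\pi_\beta:\pi_Y]}=\nu_\beta(x)$. Hence all $L_\eta^{p^j}$ lie in $P_\beta^\circ$, and (G1) holds after twisting by $c_x$.
\end{proof}

In genus zero there is an explicit substitute. For a function $z$ and $a\in\mathbb Z_{(p)}$, we write $z^a$ also for the corresponding Kummer character.

\begin{Lemma}\label{zero}
Let $z,w$ be coordinates on $\mathbb P^1$ whose zeros and poles are four distinct points, and let $b\in\mathbb Z_{(p)}\setminus\mathbb Z$. Then the characters $z^{\pm1/n_r}w^b$ of the tame fundamental group have non-zero $H^1$.
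\end{Lemma}

\begin{proof}
We may write $w=(z-b_1)/(z-b_2)$. For a suitable power $q$ of $p^r$, the bundle $L_\chi$ is generated on the affine line by an element $v$ with
\[
v^{q-1}=z^A(z-b_1)^B(z-b_2)^{q-1-B},\qquad 0<A,B<q-1.
\]
Here all $p$-adic digits $A_i$ of $A$ are $0$ or $p-1$. Thus $L_\chi\cong O(-2)$, and $H^1(L_\chi)$ is spanned by $v/z$. Frobenius multiplies this vector by the coefficient of $z^{q-1}$ in $v^{q-1}$. Let $B_i$ be the digits of $B$ and put $g_i=(z-b_1)^{B_i}(z-b_2)^{p-1-B_i}$. The coefficient equals $\prod c_i^{p^i}$, where $c_i$ is the coefficient of $z^{p-1-A_i}$ in $g_i$. This is the leading or the constant coefficient of $g_i$, and so it is non-zero.
\end{proof}

\section{The inverse problem for semisimple groups}\label{s6}

We prove Theorem~\ref{main}. By Proposition~\ref{torus} we may suppose that $G^o$ is semisimple. Put $F=G/G^o$, and let $Z$ be the centre of $G^o(C)$; its order is prime to $p$. Fix a pinning with torus $T$. Its stabilizer $F'\subset G$ is an extension of $F$ by $Z$. So $G=(G^o\rtimes F')/Z$ is defined over $\Fb$, and $\pi$ acts through $\varphi$ on $G^o$ by pinned automorphisms. Choose one simple factor $G_i$ in each orbit. Let $\pi_i$ be its stabilizer and $X_i$ the corresponding covering.

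\subsection{Projective curves}

Let $S=\varnothing$. It suffices to lift $\varphi$ to some $\bar\rho\colon\pi\to N(\Fb)$. Indeed, Proposition~\ref{twist} then gives a cocycle $c$, of order prime to $\#\bar\rho(\pi)$, such that the set of all roots is good for $c\bar\rho$, and Proposition~\ref{good} applies.

If $G_i$ has type $A_{2n}$ and $\pi_i$ acts non-trivially on its diagram, put $b_i=1$. Otherwise $\pi_i$ preserves the two-colouring of the diagram. The product of the standard lifts of the simple reflections, first of one colour and then of the other, is then a $\pi_i$-invariant lift $c_i\in G_i^{\rm ad}$ of a Coxeter element. Let $b_i$ be its prime-to-$p$ part.

Choose a homomorphism $\pi_i\to\langle b_i\rangle$ that is still surjective on the kernel of $\pi_i\to\operatorname{Out}(G_i)$. This is possible because the prime-to-$p$ abelianization of $\pi_i$ is free of rank $\geq4$, while every subgroup of $\operatorname{Out}(G_i)$ has cyclic abelianization. The product of all $F$-conjugates of the groups $\langle b_i\rangle$ is a sum of induced modules. Shapiro's lemma gives a cocycle with values in it. Together with $\varphi$, this is a homomorphism $\pi\to N(\Fb)/Z$.

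The obstruction to lifting the composite $\pi\to N/T$ to $N(\Fb)$ therefore lies in the image of $H^2(\pi,Z)\to H^2(\pi,T(\Fb))$. By (P2) it suffices to show that each central $z\in G_i$ vanishes in the coinvariants $T(\Fb)_\pi$. In the twisted case $A_{2n}$, the element $z$ has odd order and is inverted by an element of $\pi_i$. In the other cases $z=c_i(a)a^{-1}$ for some $a\in T\cap G_i$, since a Coxeter element has no eigenvalue $1$. Then $c_i^j(a)a^{-1}=z^j$ for all $j$, whence $z=b_i(a)a^{-1}$. Some element of $\pi_i$ acts on $T\cap G_i$ as $b_i$. So the obstruction vanishes.

\subsection{Affine curves}

Let $S\neq\varnothing$. By (P2), $\varphi$ lifts to $F'$. So we may suppose that $G=H\rtimes F$, with $H$ simply connected and $F$ preserving the pinning. Write $H=H'\times H''$, where $H''$ is the product of the simple factors to which Corollary~\ref{twisted} applies. In particular $H''=1$ unless $(g,\#S)=(0,3)$.

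It suffices to satisfy the hypothesis of Proposition~\ref{good} for $H'\rtimes F$. Indeed, we then have surjections from $\Pi$ onto $H'\rtimes F$ and $H''\rtimes F$. The local groups are finite in the first, and not all finite in each simple quotient of $H''$. By Goursat's lemma the two combine to a surjection onto $G$.

By (P2) we may construct $\bar\rho$ for the adjoint group, one orbit of factors at a time. We first fix the action of $\pi$ on the roots and the covering $Y$, and only then choose the twisting cocycles. The set $\Psi$ will be a union of blocks. For $\beta$ in a given block, the order of $\chi_\beta|_{\pi_Y}$ will be divisible by a large prime that is used in no other block. So (G2) needs to be checked only inside each block. There are four cases. In the last three $e(X_i)=1$, and so $X_i=X$.

\medskip
\emph{Case 1: $e(X_i)\geq2$.} Start from the pinned action, and take for $\Psi$ the simple roots and their negatives. The adjoint torus is a product of induced tori, one for each orbit of simple roots. Each orbit, with its negative, is a block. For a representative $\alpha$, the character $\chi_\alpha$ can be prescribed freely. If $g(Y_\alpha)\geq1$, apply Proposition~\ref{twist}.

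If $g(Y_\alpha)=0$, then $\#S\geq3$ and $Y_\alpha$ has at least four points above $S$. Choose $z,w$ as in Lemma~\ref{zero}, with zeros and poles among these points, such that the zero and the pole of $z$ have different images in $X$. Put $\chi_\alpha=z^{1/n_r}w^{1/n_{r'}}$ with distinct large $r,r'$. Then (G1) holds.

To check (G2), suppose $\chi_{\gamma\alpha}=\chi_\alpha^{\epsilon p^j}$ on $\pi_Y$, with $\epsilon=\pm1$. Then $\dv(\gamma z)\equiv\epsilon p^j\dv(z)$ on $Y$ modulo a prime $\ell\mid n_r$. As $\ell$ is large, the two divisors are proportional. They have the same non-zero push forward to $X$, so they are equal. Hence $\epsilon p^j\equiv1\pmod\ell$, and $\epsilon=1$. Similarly $\dv(\gamma w)=\pm\dv(w)$, and the sign is $+$ because it is congruent to $p^j$ modulo a prime dividing $n_{r'}$. So $\gamma$ induces an automorphism of $Y_\alpha$ with four fixed points. Thus $\gamma\in\pi_\alpha$, as required.

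\medskip
\emph{Case 2: $e(X_i)=1$ and $\pi$ acts non-trivially on the diagram.} Since $G_i\subset H'$, either $g=1$, or the action defines a cyclic cubic covering of genus one. Start from the pinned action, and let $\Psi$ consist of the roots not fixed by $\pi$. An orbit in $\Psi$ consists of two distinct roots of the same sign, or of three orthogonal roots. The covering $Y_\beta\to X$ has degree $\geq2$ and genus $\geq1$. So \eqref{star} holds and Proposition~\ref{twist} applies. By the commutator relations, the group generated by the $U_\beta$, $\beta\in\Psi$, is normalized by $T$ and by the remaining root groups. Hence it is $G_i$.

\medskip
\emph{Case 3: $(g,\#S)=(1,1)$, trivial action on the diagram, rank $\geq2$.} Here $p\neq2$. Let $\theta$ be the highest root. Start from a surjection of $\pi$ onto the cyclic group, of order $2$ or $4$, generated by the standard lift of the reflection in $\theta$. The set $\Psi=\{\beta\mid\langle\beta,\theta^\vee\rangle=\pm1\}$ satisfies \eqref{star}, so Proposition~\ref{twist} applies. The root $\theta$ is a sum of two elements of $\Psi$ with structure constant $\pm1$ or $\pm2$. So the group generated contains $U_{\pm\theta}$, and with it the root groups of all non-fixed roots. As in Case~2, it is $G_i$.

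\medskip
\emph{Case 4: $(g,\#S)=(1,1)$, type $A_1$.} Again $p\neq2$. Take an \'etale double covering $Y_\alpha\to X$ with involution $\sigma$, and let $y,y'$ be its points above $S$. There is a function $z$ with divisor $2y-2y'$ and $\sigma z=1/z$. The conjugates of $v=z^{1/n_r+1/2}$ over $C(X)$ have the form $\zeta v^{\pm1}$, with $\zeta$ a root of unity. This defines a homomorphism from $\pi$ to the normalizer of the torus of $\mathrm{PGL}_2$, with $\chi_\alpha=z^{1/n_r+1/2}$. Condition (G2) holds for $\Psi=\{\pm\alpha\}$, since $-1$ is not a power of $p$ modulo the primes dividing $n_r$.

The curve $Y_\alpha$ has an equation $u^2=z(z-b_1)(z-b_2)$. With $w=(z-b_1)/(z-b_2)$, the character $\chi_\alpha$ is therefore the restriction of $z^{1/n_r}w^{1/2}$ to a subgroup of index two. Restriction is injective on $H^1$, as $p\neq2$. So Lemma~\ref{zero} gives (G1).

\medskip
This completes the proof of Theorem~\ref{main}.\qed

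\section{Counterexamples in characteristic two}\label{s7}

\begin{proof}[Proof of Proposition~\ref{counter}(1)]
Suppose that the regular singular stratification $(M_n)$ of rank two has group $\SL_2$. Over the local field $C((t))$ at the point of $S$, it is a sum of two mutually dual modules of rank one \cite[Theorem~3.3]{Gi}. Since $\sum2^n=-1$ in $\mathbb Z_2$, there are bases $x_n,y_n$ of $M_n\otimes C((t))$ and digits $a_n\in\{0,1\}$ with
\[
\Fr^*x_{n+1}=t^{a_n}x_n,\qquad\Fr^*y_{n+1}=t^{1-a_n}y_n.
\]
The sequence $a_n$ is not eventually constant. Otherwise the stratification would extend to the elliptic curve $X$, and its group would be commutative.

The lattice $\langle x_n,y_n\rangle$ extends $M_n$ to a bundle $E_n$ on $X$. The degree $\deg E_n=2\deg E_{n+1}+1$ is odd. We claim that $E=\Fr^*E_{n+1}$ has a non-zero nilpotent endomorphism. If not, Atiyah's classification gives $E=L_1\oplus L_2$, with $L_1\not\cong L_2$ both of degree $\deg E_{n+1}$. The canonical connection then preserves $L_1$, so that $\deg L_1$ is even, a contradiction.

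The identity has trace zero too, so $h^0(\mathfrak{sl}(E))\geq2$. By duality and Riemann--Roch, $\mathfrak{pgl}(E)=\mathcal End(E)/O_X$ also has $h^0\geq2$.

Put $e_n=x_n\otimes y_n^*$, $h_n=x_n\otimes x_n^*$ and $f_n=y_n\otimes x_n^*$. For $n\geq1$, extend $\mathfrak{pgl}(M_n)$ to a bundle $N_n$ by the lattice $\langle t^{1-a_{n-1}}e_n,h_n,t^{a_{n-1}}f_n\rangle$. The lattices of $\Fr^*N_{n+1}$ and of $\mathfrak{pgl}(\Fr^*E_{n+1})$ are
\[
\langle te_n,h_n,tf_n\rangle\qquad\text{and}\qquad\langle t^{2a_n-1}e_n,h_n,t^{1-2a_n}f_n\rangle.
\]
So $\Fr^*N_{n+1}\subset N_n$ for all $n$. If $a_{n-1}\neq a_n$, then $N_n$ has colength one in $\mathfrak{pgl}(\Fr^*E_{n+1})$, and $H^0(N_n)\neq0$. The finite-dimensional spaces $H^0(N_n)$ thus form a decreasing chain with non-zero intersection. This gives a horizontal section. But $\SL_2$ has no non-zero invariants in $\mathfrak{pgl}_2$.
\end{proof}

For part (2), the Frobenius map on the moduli space was computed by Ducrohet \cite{Du}. We prove the property that we need directly.

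\begin{proof}[Proof of Proposition~\ref{counter}(2)]
We claim that \emph{bundles $E',E''$ of rank two with trivial determinant are isomorphic if $\Fr^*E'\cong\Fr^*E''=E$ is stable}. Let $\nabla$ and $\nabla+\phi$ be the two canonical connections on $E$. Then $\phi$ has trace zero. Locally $\phi=\phi_t\,dt$, and the vanishing of both $2$-curvatures gives $[\nabla_t,\phi_t]=\phi_t^2=\det\phi_t$. If $\phi$ is scalar, it is a regular logarithmic form. Then $\phi=0$, because the $2$-rank is zero, and $E'\cong E''$.

Suppose that $\phi$ is not scalar. Let $B\subset\Fr_*\Omega_X$ be the line bundle of exact forms; one has $B^2\cong\Omega_X$. Modulo scalars $\phi_t$ is horizontal. So $\phi$ gives a non-zero section of $(\mathfrak{sl}(E')/O_X)\otimes B\cong E\otimes B$. By adjunction, $H^0(E\otimes B)=\Hom(E',\Fr_*B)$. The line subbundles of $\Fr_*B$ have degree $\leq0$ and $E'$ is stable, so every non-zero map $E'\to\Fr_*B$ is injective, with cokernel of length two.

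The subsheaves of colength two of $\Fr_*B$ form a smooth fourfold. Since $\det\Fr_*B\cong\Omega_X$, those with trivial determinant form a divisor in it. The stable ones map to a proper closed subset of the three-dimensional moduli space, because $\Hom(L\oplus L^{-1},\Fr_*B)=0$ for general $L$ of degree zero. So the fibres of this map have positive dimension, and $h^0(E\otimes B)\geq2$. The wedge of two independent sections is a section of $\Omega_X$, and has a zero. Hence a non-zero section of $E\otimes B$ vanishes somewhere, which contradicts the stability of $E$. The claim is proved.

Let $(E_n)$ be an irreducible stratification of rank two with trivial determinant. Then $E_n$ is stable for $n\geq n_0$, say \cite[Proposition~2.3]{EM}. Let $X$ and $E_{n_0}$ be defined over $\mathbb F_q$. By the claim, every $E_n$ with $n\geq n_0$ is isomorphic to its Galois conjugates, and so gives an $\mathbb F_q$-point of the moduli space. One bundle therefore occurs infinitely often. It is Frobenius periodic, hence trivial on a finite \'etale covering \cite{LS}. All $E_n$ are trivial on that covering, so the differential Galois group is finite.
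\end{proof}

\end{document}
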